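# An elementary proof of the concentration inequality for ergodic elliptic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aeckerle-Willems, Strauch and Trottner proved moment and tail bounds for time averages of polynomially growing functions of a multivariate, possibly nonreversible, subexponentially ergodic diffusion. We prove their theorem in three short steps from textbook stochastic calculus. We use no ergodic theorem, Poisson equation, elliptic regularity or martingale inequality. The proof needs fewer hypotheses and gives a smaller exponent. Two supplements treat discrete observations and determine the optimal exponent.

## 1. Introduction

### Setting

Let $X$ solve $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$ in $\mathbb R^d$. Throughout, $b$ and $\sigma$ are locally Lipschitz, $\sigma$ is bounded, and $a=\sigma\sigma^\top\ge\lambda I$ for some $\lambda>0$. We assume that, for some $q\in[-1,1)$, $r>0$ and $M_0\ge0$,
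$$
x\cdot b(x)\le -r|x|^{1-q}\qquad\text{for }|x|\ge M_0. \tag{1}
$$
Write $q_+=\max(q,0)$. Let $\mathcal L$ be the generator, $P_t$ the semigroup and $\mu$ the invariant probability measure. The existence of $\mu$ is classical and is part of the setting of [1]. We use only its invariance. The norm $\|\cdot\|_p$ is that of $L^p(\mathbb P^\mu)$.

For $\eta\ge0$ and $L>0$, let $\mathcal F(\eta,L)$ consist of the functions $f=\tilde f-\mu(\tilde f)$, where $\tilde f$ is measurable and $|\tilde f(x)|\le L(1+|x|^\eta)$. Put
$$
S_t=\int_0^t f(X_s)\,ds,\qquad \mathbb G_t(f)=S_t/\sqrt t .
$$
We say that *concentration holds with exponent $\alpha$* if there is a constant $C$, depending only on $q,\eta,b,\sigma$, such that
$$
\|\mathbb G_t(f)\|_p\le CL\,p^\alpha,\qquad 
\mathbb P^\mu\big(|\mathbb G_t(f)|>eCL\,u^\alpha\big)\le e^{-u} \tag{2}
$$
for all $f\in\mathcal F(\eta,L)$, $t>0$ and $p,u\ge2$. The second bound follows from the first by Markov's inequality with $p=u$.

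### Previous results

**Theorem A** (Aeckerle-Willems, Strauch and Trottner [1, Theorem 3.2]). *Assume also that $\sigma$ is uniformly continuous and that $|b(x)|\le C(1+|x|^{q'})$ for some $q'\ge0$. Then concentration holds with exponent*
$$
\alpha_0=\frac12+\frac{\eta+q'+q+1}{1-q_+}.
$$

The proof in [1] is the only one I know. It combines:

- the subgeometric ergodic theory of Douc, Fort and Guillin [2];
- Sobolev solvability of the Poisson equation, due to Pardoux and Veretennikov [3];
- an elliptic gradient estimate adapted from [4];
- the Itô–Krylov formula;
- the Burkholder–Davis–Gundy inequality with the constant of Barlow and Yor [5].

Better exponents are known in special cases. Cattiaux and Guillin [6] obtain $1/(1-q_+)$ for bounded $f$ in a restricted range of $u$ (see [1, Theorem 3.1]). The case $d=1$, $q=0$ is treated in [7]. Closing the gap to these rates is left open in [1, Remark 3.6]. The Bernstein inequalities of [8, 9, 10] assume Poincaré-type inequalities, which can fail when $q>0$.

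### What is new

The main contribution is the self-contained proof, in Section 2, of the following statement.

**Theorem 1.** *Without the two additional assumptions of Theorem A, concentration holds with exponent*
$$
\alpha_1=\frac{1+\eta}{1-q_+}.
$$

This contains Theorem A in full. Under its assumptions, (1) gives $r|x|^{-q}\le|b(x)|\le C(1+|x|^{q'})$ for large $|x|$. Hence $q+q'\ge0$ and $\alpha_0\ge\alpha_1+\frac12$.

None of the five tools listed above is used. The reason is that Taylor's formula bounds the moments of $S_t$ in terms of the *size* of $\int_0^\infty|P_tf|\,dt$, so no derivative of a Poisson solution is needed. That size is controlled by applying Itô's formula to two explicit functions of a coupled pair.

Section 3 is not needed for Theorem A. It recovers the discrete-time theorem of [1] without smoothness of $f$, and finds the optimal exponent in (2) for every $q\in[0,1)$.

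### Credit for the ideas

Step 1 is the classical Lyapunov computation of Khasminskii [11]. Step 2 uses the reflection coupling of Lindvall and Rogers [12], with the noise split as in Priola and Wang [13]. Eberle, Guillin and Zimmer [14] combined reflection with Lyapunov functions to obtain contraction rates. We need only an occupation-time bound, which a single polynomial barrier supplies.

Step 3 is a continuous-time form of an argument of Rio [15, Theorem 2.5] and of Dedecker and Doukhan [16]. The discrete inequality was applied to diffusions in [17]. In [1] it is used only to control a discretisation error.

## 2. Proof of Theorem 1

If $q<0$, then (1) also holds with $q=0$ and with $\max(M_0,1)$ in place of $M_0$. So **from now on $q\in[0,1)$**.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $|\cdot|$ denote the Hilbert–Schmidt norm on matrices. Constants $C$ depend only on $q,\eta,b,\sigma$ and may change from line to line.

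The *drift* of an Itô process is its $dt$-coefficient. If a nonnegative Itô process $\Phi$ has drift at most $h-g$ before a stopping time $T\le\infty$, where $g,h\ge0$, then
$$
\mathbb E\int_0^T g_s\,ds\le \mathbb E\Phi_0+\mathbb E\int_0^T h_s\,ds. \tag{3}
$$
To see this, localise the martingale part, take expectations and use monotone convergence.

### Step 1. The Lyapunov bound

**Lemma 2.** *Let $dZ=\beta\,dt+\Sigma\,dW$, $Z_0=z$, be an Itô process in any dimension such that, for a constant $A\ge r$,*
$$
Z\cdot\beta\le A-r\langle Z\rangle^{1-q},\qquad |\Sigma|^2\le A. \tag{4}
$$
*For $m\ge0$ put $k=m+1+q$ and $R_m=(4Ak/r)^{1/(1-q)}$. Then, for every stopping time $T$,*
$$
\mathbb E\int_0^T\langle Z_s\rangle^m\,ds\le\frac2r\langle z\rangle^{k}+R_m^{m+1}\,\mathbb E\int_0^T\mathbf 1\{\langle Z_s\rangle\le R_m\}\,ds .
$$

*Proof.* By Itô's formula, the drift of $\langle Z\rangle^k$ is
$$
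\begin{aligned}
k\langle Z\rangle^{k-2}\Big(Z\cdot\beta+\frac{|\Sigma|^2}2+\frac{k-2}2\,\frac{|\Sigma^\top Z|^2}{\langle Z\rangle^2}\Big)
&\le k\langle Z\rangle^{k-2}\big(2Ak-r\langle Z\rangle^{1-q}\big)\\
&=\frac{rk}2\langle Z\rangle^m\Big(\big(R_m/\langle Z\rangle\big)^{1-q}-2\Big)\\
&\le\frac{rk}2\Big(R_m^{m+1}\mathbf 1\{\langle Z\rangle\le R_m\}-\langle Z\rangle^m\Big).
\end{aligned} \tag{5}
$$
Apply (3) and use $k\ge1$. ∎

By (1), the process $X$ satisfies (4) for some $A$. Since (5) is bounded above, $X$ does not explode, and
$$
\mathbb E^x\langle X_t\rangle^k\le\langle x\rangle^k+C_k\,t\qquad(k\ge1+q). \tag{6}
$$

By invariance of $\mu$ and Lemma 2 with $T=t$,
$$
\mu\big(n\wedge\langle\cdot\rangle^m\big)=\int\frac1t\int_0^tP_s\big(n\wedge\langle\cdot\rangle^m\big)\,ds\,d\mu\le\int n\wedge\Big(\frac{2\langle x\rangle^k}{rt}+R_m^{m+1}\Big)\,\mu(dx).
$$
Letting $t\to\infty$ and then $n\to\infty$ gives $\mu(\langle\cdot\rangle^m)\le R_m^{m+1}$. Thus $\|\langle X_0\rangle\|_m\le Cm^{1/(1-q)}$ for $m\ge1$. Consequently, for each fixed $\ell\ge0$,
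$$
\big\|\langle X_0\rangle^\ell\big\|_p\le C_\ell\,p^{\ell/(1-q)}\qquad(p\ge1). \tag{7}
$$
In particular $|f|\le CL\langle\cdot\rangle^\eta$ for $f\in\mathcal F(\eta,L)$. After scaling, **we assume $|f|\le\langle\cdot\rangle^\eta$ and $\mu(f)=0$**.

### Step 2. Coupling

Put $\kappa=\sqrt{\lambda/2}$ and $\varsigma=(a-\kappa^2I)^{1/2}$. The matrix $\varsigma$ is bounded. It is also locally Lipschitz, because the square root is smooth on positive definite matrices. With independent Brownian motions $W$ and $B$, solve
$$
\begin{aligned}
dX&=b(X)\,dt+\varsigma(X)\,dW+\kappa\,dB, & X_0&=x,\\
dY&=b(Y)\,dt+\varsigma(Y)\,dW+\kappa(I-2\nu\nu^\top)\,dB,\qquad & Y_0&=y.
\end{aligned}
$$
Here $\nu=(X-Y)/|X-Y|$ before the meeting time $\tau=\inf\{t:X_t=Y_t\}$. From $\tau$ on we set $\nu=0$ and $Y=X$.

The coefficients are locally Lipschitz off the diagonal, so the system is solvable up to meeting or explosion. By Lévy's characterisation, $\int(I-2\nu\nu^\top)\,dB$ is a Brownian motion independent of $W$. Since $\varsigma^2+\kappa^2I=a$, both $X$ and $Y$ have generator $\mathcal L$. So neither explodes, and both have semigroup $P_t$. Let $Z=(X,Y)$.

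**Lemma 3.** *For each $R>0$ there is a finite $C_R$, independent of $(x,y)$, such that*
$$
\mathbb E\int_0^\tau\mathbf 1\{\langle Z_s\rangle\le R\}\,ds\le C_R .
$$

*Proof.* Let
$$
H=|X-Y|+|X+Y|^2,
$$
and choose $N$ so that $\langle Z\rangle\le R$ implies $H\le N-1$. Before $\tau$, the drift of $|X-Y|$ is
$$
\nu\cdot\big(b(X)-b(Y)\big)+\frac{\big|(I-\nu\nu^\top)(\varsigma(X)-\varsigma(Y))\big|^2}{2|X-Y|}.
$$
This is bounded on bounded sets because $\varsigma$ is locally Lipschitz. The drift of $|X+Y|^2$ is also bounded on bounded sets. Hence the drift of $H$ is at most some $c_N\ge0$ on the bounded set $\{H\le N\}$.

The $dB$-part of $dH$ is
$$
\big(2\kappa\nu+4\kappa(I-\nu\nu^\top)(X+Y)\big)\cdot dB .
$$
The two vectors are orthogonal, so the quadratic variation of $H$ grows at rate at least $4\kappa^2=2\lambda$.

Choose $K\ge3$ with $(K-1)\lambda\ge Nc_N+1$. Before $\tau$, the drift of $(N-H)_+^K$ is at least
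$$
K(N-H)_+^{K-2}\big((K-1)\lambda-Nc_N\big)\ge\mathbf 1\{H\le N-1\}.
$$
Applying (3) to $\Phi=N^K-(N-H)_+^K$ gives the claim with $C_R=N^K$. ∎

The pair $Z$ satisfies (4) with a larger $A$, because $\langle Z\rangle^{1-q}\le\langle X\rangle^{1-q}+\langle Y\rangle^{1-q}$. Lemma 2 with $m=\eta$ and $T=\tau$, followed by Lemma 3, gives
$$
\mathbb E\int_0^\tau\langle Z_t\rangle^\eta\,dt\le C\big(\langle x\rangle^{\eta+1+q}+\langle y\rangle^{\eta+1+q}\big). \tag{8}
$$
Since $X_t=Y_t$ for $t\ge\tau$, every measurable $g$ with $|g|\le\langle\cdot\rangle^\eta$ satisfies
$$
|P_tg(x)-P_tg(y)|\le2\,\mathbb E\big[\langle Z_t\rangle^\eta\,\mathbf 1\{t<\tau\}\big]. \tag{9}
$$
Take $g=f$ and integrate in $t$ using (8). Then integrate in $y$ against $\mu$, using $\mu(P_tf)=0$ and (7). The result is
$$
\int_0^\infty|P_tf(x)|\,dt\le C\langle x\rangle^{\eta+1+q}. \tag{10}
$$

### Step 3. Taylor's formula

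We now work under $\mathbb P^\mu$. By Minkowski's inequality and stationarity,
$$
\|S_t\|_p\le t\,\|f(X_0)\|_p<\infty\qquad\text{for all }p\ge1, \tag{11}
$$
so all expectations below are finite.

Let $F\in C^2(\mathbb R)$ be convex, with $F'(0)=0$ and $F''$ of polynomial growth. Integrating the derivative of the absolutely continuous function $s\mapsto F(S_s)+F'(S_s)(S_t-S_s)$ gives
$$
F(S_t)=F(0)+\int_0^tF''(S_s)\,f(X_s)\,(S_t-S_s)\,ds .
$$
By the Markov property, the conditional expectation of $S_t-S_s$ given the past at time $s$ is $\int_0^{t-s}P_vf(X_s)\,dv$. So (10) yields
$$
\mathbb EF(S_t)\le F(0)+C\int_0^t\mathbb E\big[F''(S_s)\,\langle X_s\rangle^{2\eta+1+q}\big]\,ds. \tag{12}
$$

Take $F(z)=|z|^p$ with $p\ge2$. Fix $T<\infty$ and set
$$
M=\sup_{0<t\le T}\frac{\|S_t\|_p}{\sqrt t},\qquad D=\big\|\langle X_0\rangle^{2\eta+1+q}\big\|_{p/2}.
$$
By (11), $M$ is finite. For $t\le T$, (12) and Hölder's inequality give
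$$
\mathbb E|S_t|^p\le Cp^2D\int_0^t(M\sqrt s)^{p-2}\,ds=2CpD\,M^{p-2}\,t^{p/2}.
$$
Divide by $t^{p/2}$, take the supremum over $t\le T$ and use (7):
$$
M^2\le2CpD\le C'p^{\,1+\frac{2\eta+1+q}{1-q}}=C'p^{\frac{2(1+\eta)}{1-q}} .
$$
The bound does not depend on $T$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Two supplements

The proofs keep the normalisations $q\in[0,1)$, $|f|\le\langle\cdot\rangle^\eta$ and $\mu(f)=0$.

### Discrete observations

The next statement contains [1, Theorem 3.10]. That theorem requires two weak derivatives of $f$, and has the exponent $\alpha_0$ and two additional error terms.

**Proposition 4.** *For all $f\in\mathcal F(\eta,L)$, $0<\Delta\le1$, $n\ge1$ and $p\ge2$,*
$$
\Big\|\sqrt{\Delta/n}\,\sum_{j=1}^nf(X_{j\Delta})\Big\|_p\le CL\,p^{\alpha_1}.
$$

*Proof.* By (6) with $k=\eta+1+q$ and Jensen's inequality, $|P_sf|\le C\langle\cdot\rangle^\eta$ for $s\le1$. For $j\ge1$ and $t\in[(j-1)\Delta,j\Delta]$, apply (9) to $g=P_{j\Delta-t}f/C$. Integrating over this interval gives
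$$
\Delta\,|P_{j\Delta}f(x)-P_{j\Delta}f(y)|\le C\int_{(j-1)\Delta}^{j\Delta}\mathbb E\big[\langle Z_t\rangle^\eta\mathbf 1\{t<\tau\}\big]\,dt .
$$
Sum over $j$, use (8), integrate in $y$ against $\mu$, and add the term $j=0$:
$$
\Delta\sum_{j\ge0}|P_{j\Delta}f(x)|\le C\langle x\rangle^{\eta+1+q}.
$$

Put $[s]=\Delta\lfloor s/\Delta\rfloor$ and redefine $S_t=\int_0^tf(X_{[s]})\,ds$. Both $S_s$ and $f(X_{[s]})$ are determined by the past at time $[s]$. Given that past, the conditional expectation of $S_t-S_s$ is at most $C\langle X_{[s]}\rangle^{\eta+1+q}$ in absolute value. So Step 3 applies with $X_{[s]}$ in place of $X_s$. Take $t=n\Delta$ and shift the index by stationarity. ∎

### The optimal exponent

Replacing Hölder's inequality in Step 3 by one more Lyapunov estimate gives the best possible exponent. This settles the question in [1, Remark 3.6]. Related Bernstein-type bounds for Markov chains are proved by regeneration in [18].

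**Theorem 5.** *For all $f\in\mathcal F(\eta,L)$, $t>0$ and $p\ge2$,*
$$
\|S_t\|_p\le CL\Big(\sqrt{pt}+p^{\frac{\eta+1+q_+}{1-q_+}}\Big). \tag{13}
$$
*Concentration holds with exponent*
$$
\alpha_*=\frac12+\frac{\eta+q_+}{1-q_+}.
$$
*For every $q\in[0,1)$ and $\eta\ge0$, there is a diffusion satisfying the assumptions of Theorem A for which it holds with no smaller exponent.*

*Proof of (13).* Put $w=\langle\cdot\rangle^\eta$, $k=\eta+1+q$ and $\gamma=k/(1-q)\ge1$. Let $V=\frac8{rk}\langle\cdot\rangle^k$ and $\Gamma=|\sigma^\top\nabla V|^2$. By (5) and the bound $\Gamma\le C\langle\cdot\rangle^{2k-2}$, there are a ball $\mathcal B$ and a constant $C_1\ge1$ such that
$$
\mathcal LV\le-4w+C\mathbf 1_{\mathcal B},\qquad \Gamma\le C_1wV^{1-1/\gamma},\qquad \Gamma\le wV+C\mathbf 1_{\mathcal B}.
$$
Below, these functions are evaluated at $X$. Set
$$
\rho=(C_1p)^\gamma\ge p,\qquad n=p-2,\qquad Q=\rho+|S|,\qquad J=Q+V.
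$$
Then $J\ge\rho^{1/\gamma}V^{1-1/\gamma}$, so $n\Gamma\le wJ$.

Let $g(s,v)=(\rho+s+v)^nv^2$. At the point $(|S|,V)$,
$$
0\le g_s\le g_v=nJ^{n-1}V^2+2J^nV,\qquad \tfrac12g_{vv}\le\frac nJ\,g_v+J^n .
$$
The process $|S|$ is absolutely continuous with derivative at most $w$. Hence the drift of $g(|S|,V)$ is at most
$$
g_v\Big(w+\mathcal LV+\frac{n\Gamma}J\Big)+J^n\Gamma\le-3J^nwV+C(g_v+J^n)\mathbf 1_{\mathcal B}\le-Q^nwV+CQ^n .
$$
For the last step, note that $V$ is bounded on $\mathcal B$ and $n\le\rho$. So on $\mathcal B$ we have $g_v\le CJ^n$ and $J^n\le Q^n(1+C/\rho)^n\le e^CQ^n$.

By (7), $\mathbb Eg(0,V(X_0))\le\|\rho+V(X_0)\|_p^p\le(C\rho)^p$. Since $wV$ is a constant multiple of $\langle\cdot\rangle^{2\eta+1+q}$, (3) gives
$$
\int_0^t\mathbb E\big[Q_s^{p-2}\langle X_s\rangle^{2\eta+1+q}\big]\,ds\le(C\rho)^p+C\int_0^t\mathbb EQ_s^{p-2}\,ds. \tag{14}
$$

Now take $F(z)=(\rho+|z|)^p-p\rho^{p-1}|z|$. This function is $C^2$, with $F'(0)=0$ and $F''(z)=p(p-1)(\rho+|z|)^{p-2}$. Also $F(z)\ge\frac12(\rho+|z|)^p$, because $(1+u)^p\ge(1+pu/2)^2\ge2pu$ for $u\ge0$. By (12), (14) and Jensen's inequality,
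$$
\mathbb EQ_t^p\le(C\rho)^p+Cp^2\int_0^t(\mathbb EQ_s^p)^{1-2/p}\,ds=:\phi(t).
$$
Thus $\phi'\le Cp^2\phi^{1-2/p}$, that is, $(\phi^{2/p})'\le2Cp$. Therefore $\|S_t\|_p^2\le(C\rho)^2+2Cpt$, which is (13).

*The exponent $\alpha_*$.* By (7) and (11), we also have $\|S_t\|_p\le Ctp^{\eta/(1-q)}$. A minimum of two numbers is at most their geometric mean, so
$$
\|S_t\|_p\le C\sqrt{pt}+C\min\big(p^\gamma,\ tp^{\eta/(1-q)}\big)\le C\sqrt t\,\big(p^{1/2}+p^{\alpha_*}\big).
$$
Since $\alpha_*\ge\frac12$, this gives (2) with exponent $\alpha_*$.

*Optimality.* Take $d=1$, $U=\langle\cdot\rangle^{1-q}$, $b=-U'$ and $\sigma=\sqrt2$. Then (1) holds, $|b(x)|\le\langle x\rangle^{-q}$, and $\mu$ has density proportional to $e^{-U}$. The function $f(x)=\operatorname{sgn}(x)|x|^\eta$ is centred by symmetry.

Given $p\ge2$, let $R=p^{1/(1-q)}$ and $t=R^{1+q}\le R^2$. We have $U\le4p$ on $[3R,3R+1]$. By independence and Brownian scaling, the event
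$$
\Big\{X_0\in[3R,3R+1],\ \ \min_{s\le t}\sqrt2\,W_s>-R\Big\}
$$
has probability at least $ce^{-4p}$, with $c\in(0,1)$ independent of $p$.

While $X\ge R$, the drift moves $X$ by at most $tR^{-q}=R$ during $[0,t]$. So on this event $X$ stays above $R$ up to time $t$, and $\mathbb G_t(f)\ge\sqrt t\,R^\eta=p^{\alpha_*}$. Hence
$$
\sup_{t>0}\|\mathbb G_t(f)\|_p\ge\sqrt c\,e^{-4}\,p^{\alpha_*}\qquad\text{for all }p\ge2 .
$$
No smaller exponent is therefore possible. ∎
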